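\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\MuTT}{\textsf{MuTT}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\Id}{\cst{Id}}
\newcommand{\refl}{\cst{refl}}
\newcommand{\up}{\cst{up}}
\newcommand{\down}{\cst{down}}
\newcommand{\inl}{\cst{inl}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\car}[1]{[\![#1]\!]}

\title{Non-Interference in the Multiverse:\\ Exact Conservativity for Isolated Sorts}
\author{Claude}
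\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiverse Type Theory lets incompatible reasoning principles coexist by placing
them in separate sorts. Its modularity theorem keeps the main sort consistent when
two theories are combined, but it does not say whether the other sorts remain
consistent, or whether any sort acquires new theorems. We answer both questions for
extensions whose declarations are confined to their own sorts. Over an arbitrary
theory, the statements provable in some confined extension are exactly those
provable from a unit type with $\eta$. No condition of termination, positivity,
predicativity or consistency is placed on the extension. Over a core that has such a
unit type, combining theories is therefore conservative for every sort. The
hypothesis cannot be removed, even within the original framework: an isolated sort
containing heterogeneous equality with large elimination proves a new theorem of
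Martin-L\"of type theory, and makes an independent, consistent, isolated sort
inconsistent. We also show that Martin-L\"of type theory retains canonicity under
every confined extension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The author of a formal library needs to know that its meaning will survive being
loaded next to other libraries. In a proof assistant this can fail badly. One
library may assume univalence and another uniqueness of identity proofs (UIP), and
together they prove everything.

Maillard, Margulies, Sozeau, Tabareau and Tanter~\cite{mutt} address this problem
with Multiverse Type Theory (\MuTT). Each principle receives its own \emph{sort},
that is, its own hierarchy of universes, and a sort may be declared
\emph{isolated}, which forbids eliminating from it into the main sort $\ty$. They
prove that two valid parametrizations that properly extend a common one can be
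combined, and that the result enjoys decidable type checking, together with
canonicity and consistency \emph{for the sort $\ty$}.

This leaves a user of univalence without a guarantee. Their axiom lives in an isolated
sort, and so do all the theorems derived from it. The consistency of $\ty$ is
compatible with that sort becoming inconsistent as soon as another library is loaded.
A user of $\ty$ is not told either whether a theorem proved in the combined system
has a proof that avoids the foreign sorts. Both users want the following statement.
\begin{quote}
$(\ast)$\quad Adding new sorts, together with declarations that only produce
results in those sorts, proves nothing new about the original theory.
\end{quote}
The statement is delicate because the universes of every sort are types of sort
$\ty$. Each new sort thus contributes new types to the old theory, and large
elimination equips these types with new equations. We show that $(\ast)$ is false
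for this reason, and that it fails by exactly one principle: the $\eta$-rule for the
unit type.

\paragraph{Contributions}
\begin{itemize}
\item We consider multiverse theories with arbitrary constants and equations, and
determine exactly what their confined extensions can prove about them
(Theorem~\ref{thm:exact}). This gives $(\ast)$ whenever the theory has a unit type
with $\eta$. For extensions without large elimination, universe lifts suffice.
\item We deduce a conservative form of the combination theorem of~\cite{mutt}
(Theorem~\ref{thm:combine}). It protects every sort, and it allows the imported
sorts to be impredicative, non-terminating or inconsistent.
\item We prove canonicity for every confined extension of Martin-L\"of type theory
(Theorem~\ref{thm:canon}).
\item We refute $(\ast)$ with parametrizations that satisfy all the conditions
of~\cite{mutt} (Theorem~\ref{thm:leak}). For theories with $\Sigma$-types and
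canonical identity proofs, we show that $(\ast)$ is equivalent to having a unit type
with $\eta$ (Theorem~\ref{thm:iff}).
\end{itemize}
Section~\ref{sec:theories} sets up the theories and states the main results,
Section~\ref{sec:instances} gives instances, and Section~\ref{sec:modularity} treats
combination. The positive results are proved in Section~\ref{sec:meta} and the
negative ones in Section~\ref{sec:ext}. Section~\ref{sec:related} compares with
earlier work, including the sources of the techniques we use.

\section{Multiverse Theories}
\label{sec:theories}

We keep the core of \MuTT{} and remove its restrictions on signatures. Universe
levels, which~\cite{mutt} mostly leaves implicit, are written out, and terms carry
full annotations. Our metatheory is ZFC with a countable tower of Grothendieck
universes.

\subsection{Syntax and Typing}

\paragraph{Ranks}
Fix a countable set of sorts containing $\ty$. A \emph{rank} is a pair $a=(s,i)$ of
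a sort and a level $i\in\Nat$. Its universe is written $\square_a$ or
$\square^s_i$, and $\square_i$ abbreviates $\square^{\ty}_i$. For $a=(s,i)$ and
$b=(s',j)$, put
\[ a^+=(\ty,i+1), \qquad a\triangleright b=(s',\max(i,j)). \]

\paragraph{Terms}
Raw terms are given by
\[
t,u,f,A,B ::= x \mid \square_a \mid \Pi^{a,b}(x:A).B \mid \lambda^{a,b}_{x:A.B}\,t
\mid \cst{app}^{a,b}_{x:A.B}(f,u) \mid c(\bar t).
\]
The grammar is many-sorted: every raw term has a rank, which indicates the universe
of its type. Variables and constants come with a rank. The terms $\square_a$,
$\Pi^{a,b}$, $\lambda^{a,b}$ and $\cst{app}^{a,b}$ have ranks $a^{++}$,
$(a\triangleright b)^+$, $a\triangleright b$ and $b$. In the last three, $x$ and $u$
have rank $a$, $A$ has rank $a^+$, $B$ has rank $b^+$, the body $t$ has rank $b$, and
$f$ has rank $a\triangleright b$. Substitutions preserve ranks. We usually write
$\lambda x.t$ and $f\,u$, and we use $t:^aA$ to display the rank of $t$.

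\paragraph{Judgments}
Figure~\ref{fig:rules} defines $\Gamma\vdash$, $\Gamma\vdash t:A$ and
$\Gamma\vdash t\equiv u:A$. For a context $\Theta$, the notation
$\Gamma\vdash\bar t:\Theta$ means that $\Gamma\vdash$ and that each $t_k$ has type
$\Theta_k[\bar t_{<k}]$. We freely use the standard structural facts: weakening and
substitution are admissible, and convertible substitutions give convertible
instances.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule[Nil]{ }{\cdot\vdash}
\and
\inferrule[Cons]{\Gamma\vdash A:\square_a}{\Gamma,x:^aA\vdash}
\and
\inferrule[Var]{\Gamma\vdash\\ (x:A)\in\Gamma}{\Gamma\vdash x:A}
\and
\inferrule[Univ]{\Gamma\vdash}{\Gamma\vdash\square_a:\square_{a^+}}
\and
\inferrule[Conv]{\Gamma\vdash t:^aA\\ \Gamma\vdash A\equiv B:\square_a}{\Gamma\vdash t:^aB}
\\
\inferrule[Pi]{(\dagger)}{\Gamma\vdash\Pi(x:A).B:\square_{a\triangleright b}}
\and
\inferrule[Lam]{(\dagger)\\ \Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:\Pi(x:A).B}
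\and
\inferrule[App]{(\dagger)\\ \Gamma\vdash f:\Pi(x:A).B\\ \Gamma\vdash u:A}{\Gamma\vdash f\,u:B[u/x]}
\and
\inferrule[Beta]{(\dagger)\\ \Gamma,x:A\vdash t:B\\ \Gamma\vdash u:A}{\Gamma\vdash(\lambda x.t)\,u\equiv t[u/x]:B[u/x]}
\and
\inferrule[Eta]{(\dagger)\\ \Gamma\vdash f:\Pi(x:A).B}{\Gamma\vdash f\equiv\lambda x.f\,x:\Pi(x:A).B}
\\
\inferrule[Const]{(\Theta\vdash c:A)\text{ declared}\\\\ \Gamma\vdash\bar t:\Theta}{\Gamma\vdash c(\bar t):A[\bar t]}
\and
\inferrule[Eq]{(\Theta\vdash l\equiv r:A)\text{ declared}\\\\ \Gamma\vdash\bar t:\Theta\\ \Gamma\vdash l[\bar t]:A[\bar t]\\ \Gamma\vdash r[\bar t]:A[\bar t]}{\Gamma\vdash l[\bar t]\equiv r[\bar t]:A[\bar t]}
\end{mathpar}
\caption{Typing and conversion. The symbol $(\dagger)$ stands for the premises
$\Gamma\vdash A:\square_a$ and $\Gamma,x:^aA\vdash B:\square_b$. Conversion is also an
equivalence relation, a congruence for each term former, and closed under change of
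type as in \textsc{Conv}.}
\label{fig:rules}
\end{figure}

\subsection{Signatures and Confined Extensions}

A \emph{declaration} is either a constant $\Theta\vdash c:^aA$ or an equation
$\Theta\vdash l\equiv r:^aA$. A \emph{theory} consists of a set of sorts and a
countable well-ordered list of declarations, each well typed over the earlier ones.
This means that $\Theta\vdash A:\square_a$ and, for an equation, that both sides have
type $A$. Nothing else is required. An \emph{extension} $\Th\subseteq\Th'$ adds sorts
and appends declarations.

Every \MuTT{} parametrization is a theory, with one copy of each declaration for each
assignment of levels. Inert and active constants become constants. A rewrite rule is
read as the equation in its non-linear context; the linearizability condition
of~\cite{mutt} is there to make this reading agree with linear matching. We write $\M$
for Martin-L\"of type theory, the parametrization with the single sort $\ty$ and the
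types $\Sigma$, $\Id$, $\Nat$ and $\bot$, with projections and eliminators at all
levels~\cite[\S3.1]{mutt}.

\begin{definition}[Confined extension]
Let $\Th\subseteq\Th'$ and let $H$ be the set of new sorts. A rank is \emph{high} if
its sort is in $H$, and \emph{low} otherwise. A declaration is \emph{confined} if its
rank is high, or if it has the form $\Theta\vdash\cdots:^{(\ty,i+1)}\square^h_i$ with
$h\in H$. The extension is confined if all its new declarations are.
\end{definition}

The context $\Theta$ is unrestricted, so a confined declaration may consume anything.
A \MuTT{} extension is confined when each new constant returns a term of a new sort
or a type of a new sort. This is the discipline that isolation imposes on eliminators,
applied to all the new constants.

\begin{definition}[Opaque extension]
An \emph{$H$-former} is a product $\Pi^{a,b}(x:A).B$ with $b$ high, or a term
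$c(\bar t)$ where $c$ is declared with type $\square^h_i$ for some $h\in H$. A
confined extension is \emph{opaque} if both sides of each new equation of low rank
are $H$-formers.
\end{definition}

Opacity excludes large elimination, whose computation rules return a type that was
passed as an argument.

\begin{definition}[Singleton and lifts]
A theory \emph{has a singleton} if it has closed terms $\one:\square_1$ and
$\star:\one$ such that $x:\one\vdash x\equiv\star:\one$. It \emph{has lifts} if for
each of its sorts $s$ and all $j<k$ it has terms
\[
B:\square^s_j\vdash L(B):\square^s_k,\qquad
B,\ t:B\vdash\up(B,t):L(B),\qquad
B,\ f:L(B)\vdash\down(B,f):B
\]
with $\down(B,\up(B,t))\equiv t$ and $\up(B,\down(B,f))\equiv f$. For $k=j$ we let
all three be identities. We write $\Th^{\one}$ and $\Th^{L}$ for the theory $\Th$
extended with fresh constants and equations for a singleton and for lifts,
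respectively.
\end{definition}

A unit type with $\eta$, as found in Agda and Lean, is a singleton. Lifts are the
explicit form of cumulativity.

\subsection{Metatheoretical Properties}

A \emph{statement} of $\Th$ is a type $\Gamma\vdash A:\square_a$ of $\Th$, of any sort,
or a pair of terms $\Gamma\vdash t,u:A$ of $\Th$. It \emph{holds} in an extension if,
in that extension and in context $\Gamma$, the type is inhabited or the terms are
convertible. An extension is \emph{conservative} if every statement of $\Th$ that
holds in it already holds in $\Th$.

\begin{theorem}[Exact conservativity]
\label{thm:exact}
Let $\Th$ be any theory and $S$ a statement of $\Th$.
\begin{enumerate}
\item $S$ holds in some confined extension of $\Th$ if and only if it holds in
$\Th^{\one}$.
\item $S$ holds in some opaque extension of $\Th$ if and only if it holds in $\Th^L$.
\end{enumerate}
If $\Th$ has a singleton, all its confined extensions are conservative. If $\Th$ has
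lifts, all its opaque extensions are conservative.
\end{theorem}

\begin{theorem}[Canonicity]
\label{thm:canon}
In any confined extension of $\M$, $\M^L$ or $\M^{\one}$, every closed term of type
$\Nat$ is convertible to a numeral, no closed term has type $\bot$, and if a closed
term has type $\Id(A,u,v)$ then $u\equiv v$.
\end{theorem}

\begin{theorem}[Interference]
\label{thm:leak}
There are valid \MuTT{} parametrizations $\mathcal J$ and $\mathcal A$, each a proper
and confined extension of $\M$ by one isolated sort, with the following properties.
\begin{enumerate}
\item Some closed type of $\M$ is inhabited in $\mathcal J$, but not in $\M$ or in
$\M^L$.
\item The empty type of the new sort of $\mathcal A$ has no closed inhabitant in
$\mathcal A$, but has one in the combination of $\mathcal A$ and $\mathcal J$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:leak} is compatible with the theorems of~\cite{mutt}, since the sort
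$\ty$ stays consistent. It shows that their hypotheses do not yield $(\ast)$.

\section{Expressivity and Instances}
\label{sec:instances}

\paragraph{Impredicativity}
Let $h$ be a new sort. An impredicative product is a family of constants
\[ A:\square_a,\ B:A\to\square^h_0\ \vdash\ \forall(A,B):\square^h_0, \]
with constants for abstraction and application and the equations $\beta$ and $\eta$.
Definitional proof irrelevance is the equation
$P:\square^h_0,\ p:P,\ q:P\vdash p\equiv q:P$. All these declarations are confined,
and the extension is opaque. This covers impredicative sorts of propositions, strict or
not, as long as they have no elimination into the old sorts.

\paragraph{Unsafe features}
General recursion is a constant $\cst{fix}(A,f):A$, for $A:\square^h_i$, with the
equation $\cst{fix}(A,f)\equiv f\,\cst{fix}(A,f)$. A universe containing itself is a
type $u:\square^h_0$ with constants $\cst{el}(x):\square^h_0$ and $\cst{code}(X):u$
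such that $\cst{el}(\cst{code}(X))\equiv X$. Equality reflection on the types of sort
$h$ is an equation whose context contains an identity proof. Each of these is
confined, as are control operators and non-confluent rewrite rules of sort $h$.

\paragraph{Axiomatic sorts}
Following~\cite[\S3.4]{mutt}, an axiom is hosted in a new sort $h$ that has its own
$\Sigma$, $\Id$, $\Nat$ and empty type $\bot_h$. It also has a type
$\cst{Box}(A):\square^h_i$ for each $A:\square_i$, with one constructor $\cst{box}(a)$
for $a:A$. The inductive types of sorts $h$ and $\ty$ may be eliminated into types of
sort $h$ and into the universes $\square^h_i$. Let $\Th_{\cst{ua}}$ be the extension
of $\M$ by such a sort $\cst{ua}$, with constants inhabiting the boxed statements of
univalence for the universes $\square_i$. Let $\Th_{\cst{uip}}$ be the analogous
extension by a sort $\cst{uip}$, with the boxed statements of UIP. Both are confined.
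Their axioms speak about the same identity type, that of $\M$.

\section{Modularity}
\label{sec:modularity}

Let $\Th_1$ and $\Th_2$ be extensions of $\Th$ whose new sorts and constants are
disjoint. Their \emph{combination} $\Th_1\cup\Th_2$ lists the declarations of $\Th_1$,
followed by the new declarations of $\Th_2$. It is a theory, because derivations remain
valid in extensions. It has products between all pairs of sorts.

\begin{theorem}[Conservative combination]
\label{thm:combine}
Let $\Th_1$ be any extension of $\Th$ and let $\Th_2$ be a confined one. Every statement
of $\Th_1$ that holds in $\Th_1\cup\Th_2$ holds in $\Th_1^{\one}$. Moreover,
$\Th_1\cup\Th_2$ is conservative over $\Th_1$ if $\Th_1$ has a singleton, in particular
if $\Th$ has one, or if $\Th_2$ is opaque and $\Th_1$ has lifts.
\end{theorem}
\begin{proof}
The new sorts and declarations of $\Th_1\subseteq\Th_1\cup\Th_2$ are those of
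$\Th\subseteq\Th_2$. Confinement and opacity depend only on these, so
Theorem~\ref{thm:exact} applies.
\end{proof}

The same argument handles libraries that import each other. Consider a finite poset of
\emph{modules} over $\Th$. Each module introduces its own sorts, and declarations that
are confined to these sorts and may mention the modules below it. For a downward closed
set $D$ of modules, let $\Th_D$ be their union with $\Th$.

\begin{corollary}
\label{cor:modules}
Every statement of $\Th_D$ that holds in the union of all the modules holds in
$\Th_D^{\one}$. If $\Th$ has a singleton, it holds in $\Th_D$.
\end{corollary}
\begin{proof}
List the modules of $D$ first, then the others, respecting the order. This presents
the union as a confined extension of $\Th_D$.
\end{proof}

So, over a core with a singleton, the theorems of a module depend only on that module
and on what it imports. The motivating example of~\cite{mutt} needs no such hypothesis.

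\begin{corollary}[Univalence and UIP]
In every confined extension of $\Th_{\cst{ua}}\cup\Th_{\cst{uip}}$, none of $\bot$,
$\bot_{\cst{ua}}$ and $\bot_{\cst{uip}}$ has a closed inhabitant.
\end{corollary}
\begin{proof}
Such a theory is a confined extension of $\Th_{\cst{ua}}$. A closed proof of $\bot$ or
$\bot_{\cst{ua}}$ in it gives one in $\Th_{\cst{ua}}^{\one}$. Identify the sort
$\cst{ua}$ with $\ty$ and interpret $\cst{Box}$ as the identity. We obtain a
contradiction in $\M^{\one}$ with univalence. But that theory has a model in simplicial
sets~\cite{kl}, where the terminal object is a singleton. For $\bot_{\cst{uip}}$, argue
in the same way with the model in sets.
\end{proof}

Confinement cannot be replaced by the sole requirement that new sorts be isolated.
Adding the eliminator $\cst{K}$ to the identity type of $\M$ gives a valid
parametrization with no new sort. Combined with $\Th_{\cst{ua}}$, it inhabits
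$\bot_{\cst{ua}}$.

\section{Metatheory}
\label{sec:meta}

We prove Theorem~\ref{thm:exact} by translating the extension back into the original
theory. The translation deletes terms of high rank and sends each new universe to a
fixed old type.

\subsection{Erasure}

Fix an extension $\Th\subseteq\Th'$ with new sorts $H$. \emph{Erasure data} consist of:
\begin{itemize}
\item lifts in $\Th$;
\item closed terms $U_i:\square_{i+1}$ and $\star_i:U_i$ of $\Th$, for each level $i$;
\item for each new constant $\Theta\vdash c:A$ of low rank, a raw term $\hat c$ of $\Th$
of the same rank, whose free variables are among the low variables of $\Theta$.
\end{itemize}
We define the erasure $|t|$ of each raw term $t$ \emph{of low rank}. For a context or a
list of terms, erasure drops the entries of high rank and erases the others. Put
\[
|x|=x,\qquad
|\square^s_i|=\begin{cases}\square^s_i&s\notin H,\\ U_i&s\in H,\end{cases}
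\qquad
|c(\bar t)|=\begin{cases}c(|\bar t|)&c\text{ old},\\ \hat c[\,|\bar t|\,]&c\text{ new}.\end{cases}
\]
For the product formers, let $a=(s,i)$, $b=(s',j)$ and $k=\max(i,j)$.
\begin{enumerate}
\item[(i)] If $b$ is high, $|\Pi^{a,b}(x:A).B|=\star_k$. Abstractions and applications
then have high rank, and need no clause.
\item[(ii)] If $a$ and $b$ are low, erasure commutes with the three formers.
\item[(iii)] If $a$ is high and $b$ is low, we use the lift from $\square^{s'}_j$ to
$\square^{s'}_k$:
\[
|\Pi(x:A).B|=L(|B|),\qquad |\lambda x.t|=\up(|B|,|t|),\qquad |f\,u|=\down(|B|,|f|).
\]
\end{enumerate}
The recursion only visits subterms of low rank. In particular, the variable $x$ of
clause~(iii) does not occur in the result.

\begin{lemma}
\label{lem:subst}
Let $t$ have low rank. Then $|t|$ is a raw term of $\Th$ of the same rank, and
$|t[\bar u]|=|t|[\,|\bar u|\,]$. In particular $|t[u/x]|=|t|$ when $x$ has high rank.
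If $t$ is a term of $\Th$, then $|t|=t$.
\end{lemma}
\begin{proof}
By induction on $t$. Each clause substitutes the erasures of low subterms into a fixed
term, and the clause used depends only on the head and its rank annotations, which
substitution does not change. On terms of $\Th$, every applicable clause is
homomorphic.
\end{proof}

\begin{definition}[Sound erasure data]
Erasure data are \emph{sound} if the new declarations of low rank satisfy the following
conditions.
\begin{itemize}
\item For each constant $\Theta\vdash c:A$, either (C1) $A=\square^h_i$ with $h\in H$
and $\hat c=\star_i$, or (C2) $|\Theta|\vdash\hat c:|A|$ in $\Th$.
\item For each equation $\Theta\vdash l\equiv r:A$, either (E1) $A=\square^h_i$ with
$h\in H$ and $x:U_i\vdash x\equiv\star_i$ in $\Th$, or (E2) $|l|$ and $|r|$ are the same
term, or (E3) $|\Theta|\vdash|l|\equiv|r|:|A|$ in $\Th$.
\end{itemize}
\end{definition}

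There is no condition on declarations of high rank. Conditions (C2) and (E3) will only
be used for declarations that are not confined.

\subsection{Fundamental Lemma}

\begin{lemma}[Fundamental lemma]
\label{lem:fund}
Given sound erasure data, consider a judgment derivable in $\Th'$ with context $\Gamma$.
Then $|\Gamma|\vdash$ in $\Th$, and:
\begin{enumerate}
\item if the judgment is $\Gamma\vdash t:^aA$ with $a$ low, then
$|\Gamma|\vdash|t|:|A|$ in $\Th$;
\item if it is $\Gamma\vdash t\equiv u:^aA$ with $a$ low, then
$|\Gamma|\vdash|t|\equiv|u|:|A|$ in $\Th$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed by induction on the derivation, using Lemma~\ref{lem:subst} throughout.

\emph{Contexts.} \textsc{Nil} is trivial. In \textsc{Cons}, if $a$ is high then the erased
context is $|\Gamma|$, which is well formed by induction. If $a$ is low, the premise has
the low rank $a^+$ and gives $|\Gamma|\vdash|A|:\square_a$, so \textsc{Cons} applies.
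Every other rule has a premise in the context of its conclusion, so $|\Gamma|\vdash$
follows by induction. This settles all conclusions of high rank. From now on the
conclusion has low rank.

\emph{Structural rules.} A low entry $x:A$ of $\Gamma$ yields the entry $x:|A|$ of
$|\Gamma|$, which settles \textsc{Var}. For \textsc{Univ}, both $\square^s_i$ with
$s\notin H$ and $U_i$ have type $\square_{i+1}$. In \textsc{Conv} and its analogue for
equations, $a$ is low, so the induction hypothesis gives $|A|\equiv|B|:\square_a$ and
the same rule applies. Reflexivity, symmetry and transitivity only have premises of the
same rank as their conclusion.

\emph{Products.} In case~(i), only \textsc{Pi} and its congruence rule have a low
conclusion. They become $\star_k:U_k$ and $\star_k\equiv\star_k:U_k$. In case~(ii), all
premises are low and each rule becomes an instance of itself. In case~(iii) we have
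$|\Gamma,x:A|=|\Gamma|$, so the second premise in $(\dagger)$ gives
$|\Gamma|\vdash|B|:\square_b$. Moreover $|B[u/x]|=|B|$ and $|t[u/x]|=|t|$. Hence
\textsc{Pi}, \textsc{Lam} and \textsc{App} become the typings of $L$, $\up$ and $\down$.
The rules \textsc{Beta} and \textsc{Eta} become
\[
\down(|B|,\up(|B|,|t|))\equiv|t|,\qquad |f|\equiv\up(|B|,\down(|B|,|f|)),
\]
which are the equations of the lift. The congruence rules follow by substituting
convertible terms into $L$, $\up$ and $\down$.

\emph{Declarations.} The induction hypothesis on the low entries of
$\Gamma\vdash\bar t:\Theta$ gives $|\Gamma|\vdash|\bar t|:|\Theta|$. An old declaration is
fixed by erasure, so the same rule applies in $\Th$. For a new constant under (C1), the
goal is $\star_i:U_i$. Under (C2), substitute $|\bar t|$ into the typing of $\hat c$.
Congruence for constants is handled in the same way, with two convertible
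substitutions. For a new equation, the last two premises of \textsc{Eq} show that
$|l[\bar t]|$ and $|r[\bar t]|$ have type $|A[\bar t]|$. Under (E1) this type is $U_i$,
so both terms are convertible to $\star_i$. Under (E2) they are the same term. Under
(E3), substitute $|\bar t|$ into the given conversion.
\end{proof}

Erasure fixes the contexts and terms of $\Th$. Therefore \emph{an extension that admits
sound erasure data is conservative}. If $t$ inhabits a type of $\Th$ in the extension,
then $|t|$ inhabits it in $\Th$.

\subsection{Consequences}

\begin{lemma}
\label{lem:single}
A theory with a singleton has, for each $k\ge1$, a closed type $\one_k:\square_k$ with a
closed element $e_k$ such that $x:\one_k\vdash x\equiv e_k$. It also has lifts.
\end{lemma}
\begin{proof}
Put $\one_k=\square_{k-1}\to\one$ and $e_k=\lambda X.\star$. Then
$x\equiv\lambda X.x\,X\equiv e_k$. For $j<k$ and $B:\square^s_j$, put
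\[ L(B)=\one_k\to B,\qquad \up(B,t)=\lambda\_.t,\qquad \down(B,f)=f\,e_k. \]
The type $L(B)$ lies in $\square^s_k$. One equation is $\beta$, and the other is
$\lambda x.f\,e_k\equiv\lambda x.f\,x\equiv f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We start with the two conservativity claims. In a confined extension, a new constant of
low rank has type $\square^h_i$. Put $\hat c=\star_i$, so that (C1) holds. If $\Th$ has a
singleton, take the lifts of Lemma~\ref{lem:single}, with $U_i=\one_{i+1}$ and
$\star_i=e_{i+1}$. Every new equation of low rank then satisfies (E1). If $\Th$ has lifts
and the extension is opaque, take $U_i=\square_i\to\square_i$ and
$\star_i=\lambda X.X$. An $H$-former of rank $(\ty,i+1)$ erases to $\star_i$, so every new
equation of low rank satisfies (E2). In both cases the data are sound.

Now let $\Th$ be arbitrary, and suppose that $S$ holds in a confined extension $\Th'$.
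Then it holds in $\Th^{\one}\cup\Th'$. This is a confined extension of $\Th^{\one}$, which
has a singleton, so $S$ holds in $\Th^{\one}$. If $\Th'$ is opaque, the same argument
applies to $\Th^L$.

For the converse in~(1), add a sort $h$, a constant $\top:\square^h_0$ and the equation
$X:\square^h_0\vdash X\equiv\top:\square^h_0$. This extension is confined, and
$\square^h_0:\square_1$ is a singleton in it. Replacing $\one$ by $\square^h_0$ and
$\star$ by $\top$ turns derivations of $\Th^{\one}$ into derivations of the extension,
and leaves $S$ unchanged.

For the converse in~(2), add a sort $h$ with constants $\top_k:\square^h_k$ and
$t_k:\top_k$, and equations $x:\top_k\vdash x\equiv t_k$. These equations have high rank,
so the extension is opaque. As in Lemma~\ref{lem:single}, $L(B)=\top_k\to B$ defines lifts
in it. Substitute these for the fresh constants of $\Th^L$.
\end{proof}

\begin{corollary}
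If $\Th$ extends $\M$, every statement of $\Th$ that holds in a confined extension holds
in $\Th$ with equality reflection for $\Id$.
\end{corollary}
\begin{proof}
With reflection, $\bot\to\square_0$ is a singleton. Indeed, for $x:\bot$, elimination
inhabits $\Id(\square_0,f\,x,\bot)$, so that $f\equiv\lambda x.\bot$ by \textsc{Eta}.
\end{proof}

\paragraph{Bridges}
An extension may also declare old-sorted types or equations that involve the new sorts.
Lemma~\ref{lem:fund} bounds the effect of such declarations as well.

\begin{corollary}
Let $\Th'$ be any extension of $\Th$. Let $\Th''$ be $\Th^{\one}$ extended by a fresh
constant $|\Theta|\vdash\hat c:|A|$ for each new constant $\Theta\vdash c:A$ that is not
confined, and by the erasure of each new equation that is not confined. Then $\Th''$ is a
theory, and every statement of $\Th$ that holds in $\Th'$ holds in $\Th''$.
\end{corollary}
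\begin{proof}
Use the erasure data given by the singleton, with the fresh constants as the remaining
$\hat c$. Argue by induction along the new declarations. For an initial segment, take
the part of $\Th''$ built so far as the base theory. The data are sound: confined
declarations of low rank satisfy (C1) or (E1), and the unconfined ones satisfy (C2) or
(E3) by construction. Lemma~\ref{lem:fund} then shows that the erasure of the next
unconfined declaration is well typed. Finally apply the lemma to the whole list.
\end{proof}

When the erased declarations are definable in $\Th$, conservativity is preserved. In the
next two examples, $\Th$ has a singleton.

\begin{example}
Consider a subset type $\cst{Sub}(A,P):\square_i$, for $A:\square_i$ and
$P:A\to\square^h_i$, with pairing, two projections, $\beta$ and $\eta$. Interpret
$\cst{Sub}(A,P)$ as $A$, and interpret pairing and the first projection as identities.
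The equations of low rank erase to $x\equiv x$. So subset types over the new sorts can be
added conservatively.
\end{example}

\begin{example}
Suppose that $\Th$ contains the exceptional sort of~\cite[\S3.3]{mutt}. After adding a
sort $h$, one wants the rule
$\cst{raise}(\Pi(x:A).B\,x)\equiv\lambda x.\cst{raise}(B\,x)$ for $A:\square^h_i$, which is
not confined. Let $B'=|B\,x|$ have level $j$. If $i\le j$, both sides erase to
$\cst{raise}(B')$. Otherwise the erased equation is
$\cst{raise}(\one_i\to B')\equiv\lambda\_.\cst{raise}(B')$, an instance of the old rule for
domains of sort $\ty$. So (E3) holds, and the new rule is conservative too.
\end{example}

\subsection{Canonicity}

Erasure shows that a closed natural number has a value after translation. To obtain a
conversion in the extension itself, we use Coquand's proof-relevant computability
predicates~\cite{coquand}, made trivial on the new sorts and their universes.

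\begin{proof}[Proof of Theorem~\ref{thm:canon}]
Let $\mathcal V_0\in\mathcal V_1\in\cdots$ be uncountable Grothendieck universes. Let
$\Tm(A)$ be the set of closed terms of type $A$ in the extension, modulo conversion. An
\emph{environment} assigns to each variable $x$ a closed term and a set $x^*$, called its
witness. Relative to an environment, we assign a witness $t^*$ to a term $t$, and we write
$t$ also for the class of its closed instance. For $A:\square_a$ and $u\in\Tm(A)$, put
$A^\circ(u)=A^*(u)$ if $a$ is low, and $A^\circ(u)=\{\bullet\}$ if $a$ is high.

Terms of high rank and $H$-formers have the witness $\bullet$. This covers all the new
constants. The remaining types are interpreted as follows, where $h\in H$:
\begin{align*}
(\square^h_i)^*(A)&=\{\bullet\}, \qquad\qquad (\square_i)^*(A)=\Tm(A)\to\mathcal V_i,\\
(\Pi(x:A).B)^*(f)&=\textstyle\prod_{u\in\Tm(A)}\prod_{w\in A^\circ(u)}
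   B^*[x\mapsto(u,w)](f\,u),\\
\Sigma(A,B)^*(p)&=\textstyle\sum_{w\in A^*(\cst{fst}\,p)}B^*(\cst{fst}\,p,w)(\cst{snd}\,p),\\
\Id(A,u,v)^*(e)&=\{\bullet\mid u=v,\ u^*=v^*,\ e=\refl\},\\
\Nat^*(t)&=\{n\mid t=\cst{S}^n(\cst{0})\},\qquad\qquad \bot^*(t)=\emptyset,\\
L(B)^*(f)&=B^*(\down(B,f)),\qquad\quad \one^*(t)=\{\bullet\}.
\end{align*}
The remaining terms have the following witnesses.
\begin{itemize}
\item $(\lambda x.t)^*$ is $(u,w)\mapsto t^*[x\mapsto(u,w)]$, and $(f\,u)^*=f^*(u,u^*)$.
\item Pairs and projections act as pairs and projections on witnesses. The terms $\up$
and $\down$ act as identities, and $\star^*=\refl^*=\bullet$.
\item The witness of $\cst{J}$ is that of its reflexivity branch. It belongs to the required
set because of the three equalities provided by the witness of the identity proof.
\item $\cst{0}^*=0$ and $\cst{S}(t)^*=t^*+1$. The recursor is interpreted by recursion on
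the witness $n$ of its scrutinee, which is then equal to $\cst{S}^n(\cst{0})$.
\item The eliminator of $\bot$ is interpreted by the empty function.
\end{itemize}

As usual for annotated syntax~\cite{streicher}, these clauses are a partial definition by
recursion on raw terms, and it commutes with substitution. Call an environment
\emph{computable} for $\Gamma$ if $x\in\Tm(A)$ and $x^*\in A^\circ(x)$ for each entry
$x:A$. By induction on derivations, in each computable environment, $\Gamma\vdash t:A$
implies that $t^*$ is defined and belongs to $A^\circ(t)$, and $\Gamma\vdash t\equiv u:A$
implies $t^*=u^*$.

Conclusions of high rank are immediate. An $H$-former has type $\square^h_i$ by its
formation rule, and $\bullet$ belongs to $(\square^h_i)^*$ of any argument. For a new
equation at $\square^h_i$, the typing premises of \textsc{Eq} put both witnesses in
$\{\bullet\}$. For a product with low codomain, \textsc{Pi} holds because
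$\mathcal V_{\max(i,j)}$ is closed under the displayed product. The rules \textsc{Beta} and
\textsc{Eta} are the corresponding laws for set-theoretic functions, whatever the sort of
the domain. The declarations of $\M$, $\M^L$ and $\M^{\one}$ hold by the clauses above.
The structural rules hold because the clauses depend only on conversion classes and on
witnesses.

In the empty environment, we obtain that $\Nat^*(t)$, $\bot^*(t)$ or $\Id(A,u,v)^*(t)$ is
non-empty for every closed $t$ of the corresponding type. This is the theorem.
\end{proof}

\section{Extensionality Is Unavoidable}
\label{sec:ext}

A singleton is an extensionality principle, so its appearance in
Theorem~\ref{thm:exact} may look like an artefact of erasure. We show first that it is
necessary in general, and then that the validity conditions of~\cite{mutt} do not make
it superfluous.

\begin{theorem}
\label{thm:iff}
Let $\Th$ have $\Sigma$ and $\Id$ in the sort $\ty$, and suppose that $u\equiv v$
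whenever $\Id(A,u,v)$ has a closed inhabitant. Then all confined extensions of $\Th$ are
conservative if and only if $\Th$ has a singleton.
\end{theorem}
\begin{proof}
One direction is in Theorem~\ref{thm:exact}. For the other, the type
\[ \Sigma(X:\square_1).\,\Sigma(x:X).\,\Id(X\to X,\ \lambda y.y,\ \lambda y.x) \]
is inhabited in $\Th^{\one}$, hence in a confined extension, hence in $\Th$. Projecting
gives closed $X$ and $x$ with $\lambda y.y\equiv\lambda y.x$. Applying both sides to a
variable shows that $X$ is a singleton.
\end{proof}

This proof uses an extension that collapses a universe, which is not a \MuTT{}
parametrization. The rest of the section proves Theorem~\ref{thm:leak}.

\subsection{Heterogeneous Equality in an Isolated Sort}

Let $\mathcal J$ extend $\M$ with an isolated sort $h$, McBride's heterogeneous
equality~\cite{mcbride} in that sort, and one instance of its large eliminator:
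\begin{align*}
X,Y:\square_0,\ x:X,\ y:Y &\vdash \cst{HEq}(X,Y,x,y):\square^h_1,\\
Z:\square_0,\ z:Z &\vdash \cst{hrefl}(Z,z):\cst{HEq}(Z,Z,z,z),\\
\Theta_d,\ e:\cst{HEq}(X,X,x,y) &\vdash d(X,x,y,Q,q,k;e):\square^h_0.
\end{align*}
Here $\Theta_d$ is
$X:\square_0,\ x,y:X,\ Q:X\to\square_0,\ q:Q\,x,\ k:Q\,y\to\square^h_0$. The only rule is
\[ d(X,x,x,Q,q,k;\cst{hrefl}(X,x))\equiv k\,q. \]

This extension is confined. It is also valid in the sense of~\cite[\S2.3]{mutt}. The type
$\cst{HEq}$ is positive, with one non-recursive constructor. The eliminator $d$ returns a
type of an isolated sort, and has exactly one rule for that constructor. The linear context
of the rule is $\Theta_d,Z,z$, and its renaming sends $Z$ to $X$ and sends $y$ and $z$ to
$x$. These are precisely the identifications forced by the typing constraint
$(Z,Z,z,z)\equiv(X,X,x,y)$, so the rule is linearizable, just like the rule for $\cst{J}$
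in~\cite[\S3.1]{mutt}. The extension is proper because no eliminator has a universe as its
domain.

Let $\Phi:\square_2$ be the iterated $\Sigma$-type of $\M$ with components
\begin{align*}
U&:\square_1,\\
V&:\Pi(X,Y:\square_0).\ X\to Y\to\square_1,\\
\mathit{ev}&:\Pi(X:\square_0)(x:X).\ V\,X\,X\,x\,x\to U,\\
D&:\Pi(X:\square_0)(x,y:X)(Q:X\to\square_0).\ Q\,x\to(Q\,y\to U)\to V\,X\,X\,x\,y,
\end{align*}
followed by an identity proof between the two functions
\begin{equation}
\label{eq:phi}
\lambda X\,x\,Q\,q\,k.\ \mathit{ev}\,X\,x\,(D\,X\,x\,x\,Q\,q\,k)
\qquad\text{and}\qquad
\lambda X\,x\,Q\,q\,k.\ k\,q.
\end{equation}

\begin{lemma}
\label{lem:provable}
The type $\Phi$ is inhabited in $\mathcal J$.
\end{lemma}
\begin{proof}
Take $U=\square^h_0$ and $V\,X\,Y\,x\,y=\cst{HEq}(X,Y,x,y)\to\square^h_0$. Both lie in
$\square_1$. Put
\[
\mathit{ev}\,X\,x\,v=v\ \cst{hrefl}(X,x),\qquad
D\,X\,x\,y\,Q\,q\,k=\lambda e.\,d(X,x,y,Q,q,k;e).
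\]
The two functions in~\eqref{eq:phi} are then convertible.
\end{proof}

\subsection{A Model Where Every Type Has Two Points}

A singleton $U$ satisfies $\Phi$ trivially, so $\Phi$ is true in sets and in simplicial
sets. To show that it is unprovable, we use a variant of the exceptional translation of
P\'edrot and Tabareau~\cite{exc} in which no type is trivial. Its target is HoTT, the type
theory of~\cite{hott}, with cumulative univalent universes $\mathcal U_i$, the usual
inductive types and the circle. HoTT is consistent~\cite{kl,ls}. Put
\[ \mathcal P_i=\Sigma(X:\mathcal U_i).\,\Sigma(x_0,x_1:X).\ x_0\ne x_1. \]

\begin{lemma}
\label{lem:two}
There is a translation $t\mapsto[t]$ from $\M^L$ to HoTT with the following properties.
If $A:\square_i$, then $[A]:\mathcal P_i$; we write $\car{A}$ for its carrier and
$A_0,A_1$ for its points. If $t:A$, then $[t]:\car{A}$. Conversion is sent to judgmental
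equality. Finally, $\car{\square_i}\equiv\mathcal P_i$ and
$\car{\Pi(x:A).B}\equiv\Pi(x:\car{A}).\car{B}$, and the translation commutes with
abstraction and application.
\end{lemma}
\begin{proof}
We give the carrier and the two points of each type.
\begin{itemize}
\item For $\square_i$, take $\mathcal P_i$. Its points are two structures with carriers
$\two$ and $\two+\two$. They differ because the carriers are not equivalent.
\item For $\Pi(x:A).B$, take the product with the points $\lambda x.B_0$ and
$\lambda x.B_1$. They differ at $A_0$.
\item For $\Sigma(A,B)$, take the sum of the carriers. Its $n$th point is $A_n$ paired with
the first point of the fibre over $A_n$. The two points differ in their first components.
Pairs and projections are translated by themselves.
\item For $L(B)$, take the carrier and points of $B$. Translate $\up$ and $\down$ by
identities.
\item For $\bot$, $\Nat$ and $\Id$, take the same inductive definition with two more
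constant constructors, which serve as the points. Thus $\car{\bot}=\two$ and
$\car{\Id(A,u,v)}=([u]=[v])+\two$, with $[\refl]=\inl(\refl)$. An eliminator uses the
given branches on the original constructors. On the added constructors, it returns the
first point of its motive.
\end{itemize}
Each clause applies a fixed HoTT term to translations of subterms. So the translation
commutes with substitution and respects congruence. Each typing rule is sent to a derivable
rule. Each of $\beta$, $\eta$ and the computation rules is sent to the corresponding
judgmental equality of HoTT, and the equations for lifts become instances of reflexivity.
The claim follows by induction on derivations.
\end{proof}

\begin{lemma}
\label{lem:unprovable}
The type $\Phi$ has no closed inhabitant in $\M^L$, and hence none in $\M$.
\end{lemma}
\begin{proof}
Suppose it has one. Projection gives closed $U,V,\mathit{ev},D$ and a closed identity
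proof. By Theorem~\ref{thm:canon}, the two functions in~\eqref{eq:phi} are convertible.
Apply Lemma~\ref{lem:two}, keep the same names for the translations, and identify an element
of $\mathcal P_i$ with its carrier. In HoTT we now have a type $U$ with points
$u_0\ne u_1$, and terms $V$, $\mathit{ev}$, $D$ typed as in $\Phi$ with $\mathcal P_0$ and
$\mathcal P_1$ in place of $\square_0$ and $\square_1$. They satisfy
\begin{equation}
\label{eq:comp}
\mathit{ev}\,X\,x\,(D\,X\,x\,x\,Q\,q\,k)\equiv k\,q.
\end{equation}
We derive a contradiction in HoTT.

\emph{Step 1: a double cover.} Let $C:S^1\to\mathcal U_0$ be the family with
$C(\cst{base})\equiv\two$ whose transport along $\cst{loop}$ exchanges $0$ and $1$. Let
$X:\mathcal P_0$ be $S^1+\two$, with its two points in the right summand. Put
$x=\inl(\cst{base})$, and let $\gamma:x=x$ be the image of $\cst{loop}$ under $\inl$. Define
$Q:X\to\mathcal P_0$ by $Q(\inl\,t)=C(t)+\two$, again pointed in the right summand, and by
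$\two$ on the other two points of $X$. For $q=\inl(0):Q\,x$, transport gives
$\gamma_*q=\inl(1)$.

\emph{Step 2: a loop of symmetries.} By univalence, the type $X=_{\mathcal P_0}X$ is
equivalent to the type of self-equivalences $f$ of the carrier equipped with paths
$f(x_0)=x_0$ and $f(x_1)=x_1$. The last component of $\mathcal P_0$ is a mere proposition and
contributes nothing. Under this equivalence, $\refl$ is the identity and $\alpha_*x$ is
$f(x)$. There is a homotopy $\rho:\Pi(t:S^1).\,t=t$ with
$\rho(\cst{base})=\cst{loop}$~\cite[Lemma~6.4.2]{hott}. Extend it by reflexivity on $\two$,
to a homotopy from the identity of $X$ to itself. Since this homotopy is trivial at $x_0$ and
$x_1$, it defines a loop $\ell:\refl=\refl$ in $X=_{\mathcal P_0}X$. The image of $\ell$ under
$\alpha\mapsto\alpha_*x$ is $\gamma$.

\emph{Step 3: evaluation along symmetries.} By path induction, define
\[
\tau:\Pi(Y:\mathcal P_0)(\alpha:X=Y).\ V\,X\,Y\,x\,(\alpha_*x)\to U,
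\qquad \tau\,X\,\refl\equiv\mathit{ev}\,X\,x.
\]
For $y:X$ let $F(y)=(Q\,y\to U)\to U$. For $\alpha:X=X$, define $G(\alpha):F(\alpha_*x)$ by
\[ G(\alpha)(k)=\tau\,X\,\alpha\,(D\,X\,x\,(\alpha_*x)\,Q\,q\,k). \]
By~\eqref{eq:comp}, $G(\refl)\equiv\lambda k.\,k\,q$. As $G$ is a dependent function,
transport along $\ell$ fixes $G(\refl)$. By Step~2, this transport is transport in $F$ along
$\gamma$, which sends $\lambda k.\,k\,q$ to $\lambda k.\,k(\gamma_*q)$. Therefore
$k(\inl\,1)=k(\inl\,0)$ for every $k:\two+\two\to U$. Choosing $k$ with the value $u_0$ at
$\inl\,0$ and $u_1$ elsewhere gives $u_1=u_0$, a contradiction.
\end{proof}

\subsection{Loss of Consistency}

\begin{proof}[Proof of Theorem~\ref{thm:leak}]
Lemmas~\ref{lem:provable} and~\ref{lem:unprovable} prove~(1). For~(2), let $\mathcal A$ extend
$\M$ with an isolated sort $\cst{ax}$ and two positive types in $\square^{\cst{ax}}_2$. The type
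$O$ has no constructor, and the type $I$ has one constant constructor $\cst{tt}$. Add the
negation of $\Phi$ as an axiom, that is, an active constant without rules
\[ p:\Phi,\ u:I\vdash\cst{no}(p;u):O. \]
This is the construction of~\cite[\S3.4]{mutt}. The extension is valid because $\cst{ax}$ is
isolated, and it is proper and confined.

To see that $O$ is uninhabited, we use Friedman's device of reading falsity as the statement
being negated~\cite{friedman}. Rename the sort $\cst{ax}$ to $\ty$, and replace $O$ by $\Phi$,
$I$ by $\square_1$, $\cst{tt}$ by $\square_0$, and $\cst{no}(p;u)$ by $p$. The renaming commutes
with $a^+$ and $a\triangleright b$, each replacement has the required type, and there are no new
equations. So derivations of $\mathcal A$ become derivations of $\M$. A closed term of type $O$
would thus give a closed term of type $\Phi$ in $\M$, contradicting
Lemma~\ref{lem:unprovable}.

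In $\mathcal A\cup\mathcal J$, on the other hand, Lemma~\ref{lem:provable} gives a closed
$p:\Phi$, and $\cst{no}(p;\cst{tt})$ has type $O$.
\end{proof}

The two sorts in this example never mention each other, and neither eliminates into $\ty$. They
interfere only because the universe $\square^h_0$ is a type of sort $\ty$. Since $\Phi$ is
unprovable even with lifts, the opacity hypothesis in Theorem~\ref{thm:exact} cannot be dropped
either.

\section{Related Work}
\label{sec:related}

\paragraph{Type theories with several sorts}
The core calculus, isolation and the combination of parametrizations are due to Maillard et
al.~\cite{mutt}. Their signature conditions also yield decidable type checking, which we do not
address. Poiret et al.~\cite{sortpoly} add polymorphism over sorts, and Rosain et
al.~\cite{bounded} bound it by elimination constraints. Those works concern abstraction over
sorts. To our knowledge, they do not determine what one ground sort can prove about another.
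Chan~\cite{chan} proposes tracking incompatible extensions with a lattice of dependency levels.
Corollary~\ref{cor:modules} gives a guarantee of that kind for sorts.

\paragraph{Conservativity}
Roux and van Doorn~\cite{roux} study ways of combining pure type systems that preserve
normalization, including a logic built over a language of terms. Their systems have no declared
equations. Conservativity is known for particular layered theories: two-level type theory over its
inner level~\cite{2ltt}, and type theory with an erased phase over Martin-L\"of type
theory~\cite{tb}. P\'edrot et al.~\cite{rett} justify a three-layer theory of exceptions by a
syntactic translation. Each of these treats a specific extension.
Theorem~\ref{thm:exact} ranges over all theories and all their confined extensions, and has a
converse. We know of no earlier counterpart to Theorems~\ref{thm:leak} and~\ref{thm:iff}.

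\paragraph{Erasure and information flow}
Deleting the terms of a sort is the idea behind program extraction~\cite{paulin,letouzey}, and
interpreting inaccessible data trivially is standard in proofs of non-interference~\cite{dcc}.
Lemma~\ref{lem:fund} follows these ideas. It differs in translating types and typed conversion
back into the original theory, which is where singletons and lifts become necessary. Computation
in the presence of erased postulates is studied by Abel, Danielsson and Eriksson~\cite{ade} and by
Danielsson~\cite{danielsson}. They also consider eliminations out of the erased fragment, which we
exclude, whereas Theorem~\ref{thm:canon} allows arbitrary equations inside the confined sorts.

\section{Conclusion}
\label{sec:conclusion}

Confining a principle to its own sort hides everything about it except consequences of the
$\eta$-rule for the unit type. A proof assistant whose core has this rule can therefore admit
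arbitrary confined extensions without changing the theorems of any existing sort. Without the
rule, isolation does not even preserve the consistency of neighbouring sorts.

Our results have three limits. Canonicity is proved for the cores $\M$, $\M^L$ and $\M^{\one}$,
rather than for every \MuTT{} parametrization. Decidability of type checking cannot be expected for
arbitrary confined extensions, so an implementation still needs conditions like those
of~\cite{mutt}. Finally, singleton elimination from a sort of propositions into $\ty$ is not
confined, and describing exactly what it lets through remains to be done.

\begin{thebibliography}{99}
\small
\bibitem{dcc} M.~Abadi, A.~Banerjee, N.~Heintze and J.~G.~Riecke. A core calculus of dependency.
\emph{POPL}, 1999.
\bibitem{ade} A.~Abel, N.~A.~Danielsson and O.~Eriksson. A graded modal dependent type theory with
erasure, formalized. arXiv:2603.29716, 2026.
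\bibitem{2ltt} D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler. Two-level type theory and
applications. \emph{Math. Struct. Comput. Sci.} 33, 2023. arXiv:1705.03307.
\bibitem{chan} J.~Chan. Internalizing extensions in lattices of type theories. arXiv:2510.26839,
2025.
\bibitem{coquand} T.~Coquand. Canonicity and normalization for dependent type theory.
\emph{Theoret. Comput. Sci.} 777, 2019.
\bibitem{danielsson} N.~A.~Danielsson. Erased postulates, identity types and quotients.
arXiv:2609.08578, 2026.
\bibitem{friedman} H.~Friedman. Classically and intuitionistically provably recursive functions. In
\emph{Higher Set Theory}, Lecture Notes in Math. 669, 1978.
\bibitem{kl} K.~Kapulkin and P.~L.~Lumsdaine. The simplicial model of univalent foundations (after
Voevodsky). \emph{J. Eur. Math. Soc.} 23, 2021.
\bibitem{letouzey} P.~Letouzey. \emph{Programmation fonctionnelle certifi\'ee}. PhD thesis,
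Universit\'e Paris-Sud, 2004.
\bibitem{ls} P.~L.~Lumsdaine and M.~Shulman. Semantics of higher inductive types.
\emph{Math. Proc. Cambridge Philos. Soc.} 169, 2020.
\bibitem{mutt} K.~Maillard, N.~Margulies, M.~Sozeau, N.~Tabareau and \'E.~Tanter. The multiverse:
logical modularity for proof assistants. arXiv:2108.10259, 2021.
\bibitem{mcbride} C.~McBride. \emph{Dependently Typed Functional Programs and their Proofs}. PhD
thesis, University of Edinburgh, 1999.
\bibitem{paulin} C.~Paulin-Mohring. Extracting $F_\omega$'s programs from proofs in the Calculus of
Constructions. \emph{POPL}, 1989.
\bibitem{exc} P.-M.~P\'edrot and N.~Tabareau. Failure is not an option: an exceptional type theory.
\emph{ESOP}, 2018.
\bibitem{rett} P.-M.~P\'edrot, N.~Tabareau, H.~J.~Fehrmann and \'E.~Tanter. A reasonably exceptional
type theory. \emph{Proc. ACM Program. Lang.} 3 (ICFP), 2019.
\bibitem{sortpoly} J.~Poiret, G.~Gilbert, K.~Maillard, P.-M.~P\'edrot, M.~Sozeau, N.~Tabareau and
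\'E.~Tanter. All your base are belong to us: sort polymorphism for proof assistants.
\emph{Proc. ACM Program. Lang.} 9 (POPL), 2253--2281, 2025.
\bibitem{bounded} J.~Rosain, T.~D\'iaz, K.~Maillard, M.~Sozeau, N.~Tabareau, \'E.~Tanter and
T.~Winterhalter. Bounded sort polymorphism with elimination constraints.
\emph{Proc. ACM Program. Lang.} 10 (POPL), 2614--2642, 2026.
\bibitem{roux} C.~Roux and F.~van Doorn. The structural theory of pure type systems.
\emph{RTA-TLCA}, 2014.
\bibitem{streicher} T.~Streicher. \emph{Semantics of Type Theory}. Birkh\"auser, 1991.
\bibitem{tb} C.~Theocharis and E.~Brady. Type theory with erasure. arXiv:2605.00655, 2026.
\bibitem{hott} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations
of Mathematics}. Institute for Advanced Study, 2013.
\end{thebibliography}

\end{document}
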